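# Correlation functions of scattering matrix elements for arbitrary level statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-point function of the scattering matrix is known exactly when the closed system has the spectrum of the Gaussian orthogonal ensemble (GOE). Other spectra are treated at weak coupling, or by the phenomenological rescaled Breit–Wigner approximation. We prove two results that hold for any number of channels and at finite coupling. For Poisson levels we obtain the correlation function exactly, as a series that converges geometrically. For general level statistics we determine its deviation from the GOE result at strong absorption, with an error bound. The spectral form factor is damped by the sum of the mean total cross sections, which exceeds the Weisskopf width. For many strong channels the rescaled approximation therefore fails at leading order, by a factor of two at perfect coupling. For many equivalent channels of strength $\kappa$ and level compressibility $\chi$, the elastic enhancement factor tends to $2+\chi/(1+\kappa)$.

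## 1. Introduction

Level rigidity suppresses the spectral form factor $K(t)=1-b_2(t)$ at short times. This correlation hole [1] separates the GOE, where $K(t)\simeq2t$, from the Poisson orthogonal ensemble (POE), where $K(t)=1$. Gorin and Seligman [2] proposed to look for it in the cross correlation of two total cross sections. Schäfer, Gorin, Seligman and Stöckmann [3] observed it in absorbing microwave cavities. Their analysis rests on the rescaled Breit–Wigner approximation (RBWA),

$$
\hat C_{aa,bb}(t)\approx T_aT_b\,e^{-T_Wt}\Big\{\big\langle g_ag_be^{-t\sum_cT_cg_c}\big\rangle-\big\langle g_ae^{-\frac t2\sum_cT_cg_c}\big\rangle\big\langle g_be^{-\frac t2\sum_cT_cg_c}\big\rangle\,b_2(t)\Big\}. \tag{1}
$$

Here the $T_c$ are transmission coefficients, $T_W$ is the wall absorption, and the $g_c$ are Porter–Thomas variables. Equation (1) is obtained from first-order perturbation theory by substituting transmission coefficients for coupling constants. No error estimate comes with it.

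For the GOE, the exact answer is the integral of Verbaarschot, Weidenmüller and Zirnbauer (VWZ) [4], multiplied by $e^{-T_Wt}$ [3]. The later exact theory of chaotic scattering, reviewed in [5] and including the transition to the Ericson regime [6], concerns Wigner–Dyson spectra.

Much less is known for other spectra. The POE has been solved for one channel (see [2], and [7] for the related singular billiards). Correlations of the impedance, which is linear in the level density, are given directly by $K(t)$ [8]. Kharkov and Sokolov [9] expressed the elastic enhancement factor through $K(t)$ for many weak channels, and such formulas are used to analyze experiments [10]. At finite coupling, simulations show a dependence on the internal dynamics [11, 12] for which we know of no theory.

We address two questions. First, what is the exact correlation function of the POE for several channels? Second, how does a general spectrum enter the correlation function when resonances overlap strongly and the channels are not weak? The answers also decide when (1) can be trusted in this regime.

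Section 2 defines the model and states the results, which are proved in sections 3 and 4. Sections 5 and 6 apply them to the auto and the cross correlation.

## 2. Basics of scattering theory and statement of the results

Energies are measured in mean level spacings and times in Heisenberg times. The levels $E_j$ form a simple stationary point process of unit density. They couple to $M$ channels through $V_{jc}=(2\kappa_c/\pi)^{1/2}x_{jc}$. As in [2, 3], the $x_j\in\mathbb R^M$ are independent standard Gaussian vectors, independent of the levels.

With $\kappa=\mathrm{diag}(\kappa_c)$ and $v_j=\kappa^{1/2}x_j$, the S-matrix is

$$
S=2G-1,\qquad G=(1+Z)^{-1},\qquad Z(z)=\sum_jD_j\,v_jv_j^T,\qquad D_j=\frac{i}{\pi(z-E_j)} . \tag{2}
$$

The sum is cut off symmetrically. Uniform absorption enters through $z=E+i\eta$ with $\eta=T_W/4\pi\ge0$. The Hermitian part of $Z$ is nonnegative, so $\|G\|\le1$.

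We assume that the number $\mathcal N(L)$ of levels in an interval of length $L$ satisfies, for some $\alpha\in(0,\frac12]$ and every $p$,

$$
\langle|\mathcal N(L)-L|^p\rangle^{1/p}\le C_p(1+L)^\alpha . \tag{3}
$$

Poisson and semi-Poisson spectra satisfy (3) with $\alpha=\frac12$. The GOE satisfies it for every $\alpha>0$. Indeed, alternate levels of two superposed GOE spectra form a GUE spectrum [13], whose counting function is a sum of independent Bernoulli variables with total variance $O(\ln L)$. The same conclusion follows for finite superpositions of GOE and GUE spectra.

For a fixed matrix $Y$ with nonnegative Hermitian part,

$$
\big\langle(1+Y+Z(z))^{-1}\big\rangle=(1+Y+\kappa)^{-1}. \tag{4}
$$

This is the usual analyticity argument [14]. The left side is analytic in $z$ and invariant under real shifts, hence constant, and $Z(i\eta)\to\kappa$ in probability as $\eta\to\infty$. Bounded convergence extends (4) to real $z$.

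The mean S-matrix is therefore diagonal. Its elements, the transmission coefficients and the mean total cross sections are

$$
\bar S_c=\frac{1-\kappa_c}{1+\kappa_c},\qquad T_c=1-\bar S_c^2,\qquad \sigma_c=2(1-\bar S_c)=\frac{4\kappa_c}{1+\kappa_c}.
$$

We need the Weisskopf rate and the summed shape-elastic cross section,

$$
\Gamma=T_W+\sum_cT_c,\qquad \Gamma_{\rm el}=\sum_c(1-\bar S_c)^2,\qquad \Gamma+\Gamma_{\rm el}=T_W+\sum_c\sigma_c .
$$

With $\delta S=S-\langle S\rangle$, the correlation function is

$$
C_{ab,cd}(\omega)=\langle\delta S_{ab}(z+\omega)\,\delta S_{cd}(z)^*\rangle=\int_0^\infty\hat C_{ab,cd}(t)\,e^{2\pi i\omega t}\,dt .
$$

By the optical theorem, $\hat C_{aa,bb}$ is also the correlation function of two total cross sections.

To state the first result, take $n$ amplitude vectors. Put $\gamma_{jk}=\frac12\sum_c\sigma_cx_{jc}x_{kc}$ and $\hat s=\mathrm{diag}(s_1,\dots,s_n)$, and define the real function

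$$
A^{(n)}_{ab}(\tau)=\oint\prod_{l=1}^n\frac{e^{s_l\tau_l}\,ds_l}{2\pi i}\;\sum_{j,k=1}^n x_{ja}\big[(\hat s+\gamma)^{-1}\big]_{jk}x_{kb}. \tag{5}
$$

Each contour is a circle about the origin of radius larger than $\|\gamma\|$.

**Proposition 1 (Poisson levels).** *For every $M$, all $\kappa_c>0$ and all $T_W\ge0$,*

$$
\hat C_{ab,cd}(t)=e^{-T_Wt}\sum_{n\ge1}\hat C^{(n)}_{ab,cd}(t),\qquad
\hat C^{(n)}_{ab,cd}(t)=\frac{\sqrt{T_aT_bT_cT_d}}{n!}\int_{\mathbb R_+^n}\!d\tau\;\delta\Big(t-\sum_l\tau_l\Big)\big\langle A^{(n)}_{ab}A^{(n)}_{cd}\big\rangle . \tag{6}
$$

*With $y=\max_c\kappa_c/(1+\kappa_c)<1$, the remainder satisfies*

$$
\sum_{n>n_0}\int_0^\infty\big|\hat C^{(n)}_{ab,cd}(t)\big|\,dt\le\sqrt{T_aT_c}\;y^{\,n_0}. \tag{7}
$$

*The $x_j$ need not be Gaussian. It suffices that they are independent and identically distributed, with $\langle x_jx_j^T\rangle=1$ and finite fourth moments.*

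**Proposition 2 (general levels).** *Take two level ensembles that satisfy (3), with form factors $K$ and $K'$, and the same Gaussian couplings and absorption. Let $\kappa_c\le\kappa_*$ and $|\omega|\le B\Gamma$, with $\kappa_*$ and $B$ fixed. For every $\epsilon>0$, as $\Gamma\to\infty$,*

$$
C_{ab,cd}(\omega)-C'_{ab,cd}(\omega)=\delta_{ab}\delta_{cd}\,T_aT_c\int_0^\infty[K(t)-K'(t)]\,e^{-(\Gamma+\Gamma_{\rm el}-2\pi i\omega)t}\,dt+O\big(\Gamma^{2\alpha-5/2+\epsilon}\big). \tag{8}
$$

*Every other product of a fixed number $k\ge2$ of factors $\delta S$ or $\delta S^*$, at energies within $B\Gamma$ of each other, has the same mean in both ensembles up to this error. The error is uniform in $M$, in the $\kappa_c$ and in $T_W\ge0$.*

Here $K(t)\,dt$ may be a measure. For $K(t)\sim t^{1-2\alpha}$ its contribution to (8) has size $\Gamma^{2\alpha-2}$, so the relative error is $\Gamma^{-1/2+\epsilon}$. The same relative error holds for rigid spectra with $K(t)\propto t$, where $\alpha$ can be taken arbitrarily small. Choosing the GOE as the second ensemble expresses the correlation function of any admissible spectrum through the VWZ integral and $K(t)$.

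## 3. Exact solution for regular systems

### 3.1. Expansion in the number of levels

We use the Fock space identity for Poisson processes [15]. For square-integrable functionals $X$ and $X'$ of the marked levels $(E_j,x_j)$, it states

$$
\langle XX'^*\rangle-\langle X\rangle\langle X'\rangle^*=\sum_{n\ge1}\frac1{n!}\int dE_1\cdots dE_n\,\langle X_nX_n'^*\rangle_x ,\qquad
X_n=\sum_{J\subseteq\{1,\dots,n\}}(-1)^{n-|J|}\langle X\rangle_J . \tag{9}
$$

In $\langle X\rangle_J$, the levels in $J$ are held fixed and added to the random spectrum.

For $X=S_{ab}(z)$ with $\eta>0$ these averages are explicit. Apply (4) with $Y=\sum_{j\in J}D_jv_jv_j^T$, and then the Woodbury formula. This gives

$$
\langle S_{ab}\rangle_J=\bar S_a\delta_{ab}-\sqrt{T_aT_b}\;\phi_J,\qquad
\phi_J=\sum_{j,k\in J}x_{ja}\big[(\hat s_J+\gamma_J)^{-1}\big]_{jk}x_{kb},\qquad s_j=2\pi i(E_j-z).
$$

The function $\phi_J$ arises from $\phi_{\{1,\dots,n\}}$ by setting $1/s_j=0$ for $j\notin J$. The alternating sum in (9) therefore keeps exactly those terms of the power series in the $1/s_j$ that contain all $n$ variables. Its inverse Laplace transform, taken term by term, is (5). Hence, for large $\mathrm{Re}\,s_j$,

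$$
X_n=-\sqrt{T_aT_b}\int_{\mathbb R_+^n}d\tau\;A^{(n)}_{ab}(\tau)\,e^{-\sum_js_j\tau_j}. \tag{10}
$$

Since $\gamma\ge0$, the kernel $X_n$ is analytic in the variables $1/s_j$ near the closed set $\mathrm{Re}\,s_j\ge\delta$, infinity included, for any $\delta>0$. It vanishes whenever one $1/s_j$ vanishes, so it is $O(\prod_j|s_j|^{-1})$ on that set. By the Paley–Wiener theorem, (10) holds for all $\mathrm{Re}\,s_j>0$.

Now $\mathrm{Re}\,s_j=T_W/2$. Inserting (10) into (9) and applying Plancherel's theorem to the $E_j$ gives (6) for $T_W>0$. For $(cd)=(ab)$ all terms are nonnegative, so monotone convergence gives the limit $T_W\to0$. The other index combinations follow by the Cauchy–Schwarz inequality.

### 3.2. Convergence

Fix $a$, and put

$$
c^{(n)}_b=\int_0^\infty\hat C^{(n)}_{ab,ab}\,dt,\qquad c^{(0)}_b=\frac{4\delta_{ab}}{(1+\kappa_a)^2}.
$$

Let $Z_r$ be built from Poisson levels of density $r\le1$, and let $G_r=[1+(1-r)\kappa+Z_r]^{-1}$. Averaging replaces $Z_r$ by $r\kappa$, so $G_r$ has the same mean and the same kernels as $G$. At real energy, (9) therefore gives

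$$
4\langle|G_{r,ab}|^2\rangle=\sum_{n\ge0}r^nc_b^{(n)}.
$$

At real energy $Z_r$ is anti-Hermitian, whence $G_r[1+(1-r)\kappa]G_r^\dagger=\frac12(G_r+G_r^\dagger)$. The mean of the $aa$ element of this identity is

$$
\sum_b[1+(1-r)\kappa_b]\sum_{n\ge0}r^nc_b^{(n)}=\frac4{1+\kappa_a}.
$$

Comparing powers of $r$ gives, for $n\ge1$,

$$
e_n:=\sum_b(1+\kappa_b)\,c_b^{(n)}=\sum_b\kappa_b\,c_b^{(n-1)} .
$$

It follows that $e_1=T_a$, $e_{n+1}\le ye_n$ and $\sum_bc_b^{(n)}=e_n-e_{n+1}$. Thus $\sum_{n>n_0}\sum_bc_b^{(n)}\le T_ay^{n_0}$, and the Cauchy–Schwarz inequality gives (7). This proves Proposition 1. ∎

For equal couplings $e_n=T_ay^{n-1}$, so the rate $y$ cannot be improved.

## 4. Arbitrary spectra at strong absorption

We compare each spectrum with the equidistant one, keeping the amplitudes fixed. Sections 4.2 and 4.3 treat $\eta$ of order $\Gamma$. Section 4.4 removes this restriction.

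### 4.1. Preparation

Place the origin at a typical level, so that $E_0=0$, and write $E_j=j+u_j$. Denote this (Palm) average by $\langle\cdot\rangle_0$. Then $\langle u_j\rangle_0=0$, and every stationary observable obeys the inversion formula [16]

$$
\langle f\rangle=\frac1n\Big\langle\int_0^{E_n}f(E)\,dE\Big\rangle_0 . \tag{11}
$$

We take $n=\lceil\Gamma\rceil$.

The Palm average is the stationary average of a sum over the levels in $[0,1]$. So (3) carries over to it by the Cauchy–Schwarz inequality. Inverting the counting function then gives $\langle|u_j|^p\rangle_0^{1/p}\le C_p'|j|^\alpha$.

Let $w_j=\Gamma+|j|$, and take $\epsilon$ small. Call a spectrum *admissible* if $|u_j|\le w_j^{\alpha+\epsilon}$ for all $j$. By Markov's inequality and a union bound, the remaining spectra have probability smaller than any power of $1/\Gamma$.

For a fixed admissible spectrum we write $X\prec Y$ if every $L^p$ norm of $X$ over the amplitudes is at most $C\Gamma^{C'\epsilon}Y$. Here $C'$ is independent of $\epsilon$ and of the domain of $z$. The bound $\kappa_c\le\kappa_*$ implies $\sum_c\kappa_c=O(\Gamma)$.

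We keep only the levels with $|j|\le N=\lceil\Gamma^{10}\rceil$. For $|z|=O(\Gamma)$, the omitted part of $Z$ has mean $O(\Gamma/N+N^{\alpha+\epsilon-1})$. Its Hilbert–Schmidt fluctuation is $O(\Gamma N^{-1/2})$. Since $\|G\|\le1$, the truncation changes $G$ by $O(\Gamma^{-4})$ in $L^2$, which is negligible. For the retained levels,

$$
\sum_j|u_j|w_j^{-2}\prec\Gamma^{\alpha-1},\qquad \sum_ju_j^2w_j^{-2}\prec\Gamma^{2\alpha-1}. \tag{12}
$$

Let $W$ have rows $v_j^T$ and let $D=\mathrm{diag}(D_j)$. Define $\mathcal G=(D^{-1}+WW^T)^{-1}$ and $\Psi=\mathcal GW$. Then

$$
G=1-W^T\mathcal GW,\qquad \pi\eta\,\mathcal G\mathcal G^\dagger+\Psi\Psi^\dagger=\tfrac12(\mathcal G+\mathcal G^\dagger),\qquad\|\mathcal G\|\le\frac1{\pi\eta}. \tag{13}
$$

We repeatedly use the following fact. For independent standard Gaussian vectors $x_a,x_b$ and a matrix $Y$ independent of them, $x_a^TYx_b-\delta_{ab}\,\mathrm{tr}\,Y$ is bounded in every $L^p$ by a constant times $\|Y\|_{\rm HS}$.

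### 4.2. The equidistant spectrum

Until section 4.4, $\Gamma$ is a large parameter, and $z$ satisfies $|\mathrm{Re}\,z|\le R\Gamma$ and $\Gamma/R\le\eta\le R\Gamma$ for an arbitrary fixed $R$. In this subsection $E_j=j$. The method is the standard one for sample covariance matrices [17].

Let $G^{[j]}$ be $G$ without level $j$, and let $q_j=v_j^TG^{[j]}v_j$. The rank-one formula gives

$$
\mathcal G_{jj}=(D_j^{-1}+q_j)^{-1}=D_j(1-q_j\mathcal G_{jj}),\qquad \Psi_{ja}=\mathcal G_{jj}\,(G^{[j]}v_j)_a .
$$

We have $q_j\prec\Gamma$, $D_j\prec w_j^{-1}$ and $(G^{[j]}v_j)_a\prec1$. Also $\mathrm{Re}\,\mathcal G_{jj}=|\mathcal G_{jj}|^2(\pi\eta+\mathrm{Re}\,q_j)$. Together with (13), these give

$$
\mathcal G_{jj}\prec w_j^{-1},\qquad\Psi_{ja}\prec w_j^{-1},\qquad(\mathcal G\mathcal G^\dagger)_{jj}\prec w_j^{-2}. \tag{14}
$$

Put $\mu=\mathrm{tr}\,\kappa G$, so that $\mathrm{Re}\,\mu\ge0$ and $|\mu|=O(\Gamma)$. We have

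$$
\|\kappa^{1/2}G^{[j]}\kappa^{1/2}\|_{\rm HS}\prec\Gamma^{1/2},\qquad
\mathrm{tr}\,\kappa(G^{[j]}-G)=\mathcal G_{jj}\,v_j^TG^{[j]}\kappa\,G^{[j]}v_j\prec1 .
$$

Therefore $q_j-\mu\prec\Gamma^{1/2}$, and

$$
\mathcal G_{jj}-(D_j^{-1}+\mu)^{-1}\prec\Gamma^{1/2}w_j^{-2}. \tag{15}
$$

The full sum $\sum_{j\in\mathbb Z}(D_j^{-1}+\mu)^{-1}=i\cot(\pi z+i\mu)$ is exponentially close to $1$. Summing (15) thus gives $\mathrm{tr}\,\mathcal G-1\prec\Gamma^{-1/2}$.

Next let $I=\{a,b\}$. Let $W_I$ contain the corresponding columns of $W$, and let $\mathcal G_I$ be $\mathcal G$ without these channels. Then

$$
G_{II}=(1+W_I^T\mathcal G_IW_I)^{-1},\qquad \Psi_I=\mathcal G_IW_I\,G_{II}. \tag{16}
$$

The preceding estimates also apply to $\mathcal G_I$, and (14) gives $\|\mathcal G_I\|_{\rm HS}\prec\Gamma^{-1/2}$. Hence $W_I^T\mathcal G_IW_I-\kappa_I\prec\Gamma^{-1/2}$, and

$$
G_{ab}-\frac{\delta_{ab}}{1+\kappa_a}\prec\Gamma^{-1/2}. \tag{17}
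$$

It follows that $\mu-m\prec\Gamma^{1/2}$, where $m=\frac14\sum_c\sigma_c$. This self-energy also appears in the saddle-point equation of [9], which is evaluated there for weak coupling.

Define $\beta(z)=(m-i\pi z)^{-1}$ and $\beta_j=\beta(z-j)$. Equation (15) becomes $\mathcal G_{jj}-\beta_j\prec\Gamma^{1/2}w_j^{-2}$. Since $\partial_z\mathcal G=i\pi\mathcal G^2$ and $\partial_z\beta_j=i\pi\beta_j^2$, Cauchy's formula on a circle of radius $\Gamma/2R$ gives

$$
(\mathcal G^2)_{jj}-\beta_j^2\prec\Gamma^{-1/2}w_j^{-2}. \tag{18}
$$

This also holds for $\mathcal G_I$, because removing $I$ changes $m$ by at most $2$.

### 4.3. Displacement of the levels

The true spectrum has the resolvent $\tilde{\mathcal G}=(\mathcal G^{-1}+i\pi U)^{-1}$, where $U=\mathrm{diag}(u_j)$. Iterating the resolvent identity gives the exact decomposition $\delta S=S^{(0)}+S^{(1)}+S^{(2)}$, with

$$
S^{(0)}=2G-2(1+\kappa)^{-1},\qquad S^{(1)}=2\pi i\,\Psi^TU\Psi,\qquad S^{(2)}=2\pi^2\,\Psi^TU\tilde{\mathcal G}U\Psi .
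$$

Here $G$ and $\Psi$ belong to the equidistant spectrum. From (12), (14), (17) and $\|\tilde{\mathcal G}\|\le1/\pi\eta$,

$$
S^{(0)}_{ab}\prec\Gamma^{-1/2},\qquad S^{(1)}_{ab}\prec\Gamma^{\alpha-1},\qquad S^{(2)}_{ab}\prec\Gamma^{2\alpha-2}. \tag{19}
$$

By (16), $S^{(1)}_{II}=2\pi i\,G_{II}W_I^TYW_IG_{II}$, where $Y=\mathcal G_IU\mathcal G_I$ is independent of $W_I$. Equations (12), (14) and (18) give

$$
\|Y\|_{\rm HS}\le\|\mathcal G_I\|\,\|U\mathcal G_I\|_{\rm HS}\prec\Gamma^{\alpha-3/2},\qquad
\mathrm{tr}\,Y-\sum_ju_j\beta_j^2\prec\Gamma^{\alpha-3/2}.
$$

Taylor expansion gives $\sum_j\beta(z-E_j)-1+i\pi\sum_ju_j\beta_j^2\prec\Gamma^{2\alpha-2}$. Combining these estimates with (17), we obtain

$$
S^{(1)}_{ab}-\lambda_{ab}\prec\Gamma^{\alpha-3/2},\qquad
\lambda_{ab}(z)=-\tfrac12\delta_{ab}T_a\Big[\sum_{j\in\mathbb Z}\beta(z-E_j)-1\Big]. \tag{20}
$$

The quantity $\lambda$ is a stationary linear statistic of the spectrum. Because $\beta(z)=2\int_0^\infty e^{(2\pi iz-2m)t}dt$ contains only positive times, $\langle\lambda\lambda\rangle=0$. The definition of the form factor gives

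$$
\langle\lambda_{ab}(z+\omega)\lambda_{cd}(z)^*\rangle=\delta_{ab}\delta_{cd}\,T_aT_c\int_0^\infty K(t)\,e^{-(4\pi\eta+4m-2\pi i\omega)t}\,dt . \tag{21}
$$

Note that $4\pi\eta+4m=\Gamma+\Gamma_{\rm el}$.

Let $\Pi(E)$ be a product of $k\ge2$ factors $\delta S$ or $\delta S^*$, with all energies shifted by $E$. For $k=2$, let $\Lambda(E)$ be the same product formed with $\lambda$. For $k\ge3$, put $\Lambda=0$. Multiply out and average over the amplitudes. For $0\le E\le2n$, equations (19) and (20) give

$$
\langle\Pi(E)\rangle_x-\Lambda(E)-h(E)-\ell(E)\prec\Gamma^{2\alpha-5/2}. \tag{22}
$$

The term $h$ contains only factors $S^{(0)}$, so it does not depend on the spectrum. We have $h\prec\Gamma^{-1}$, and Cauchy's formula gives $h'\prec\Gamma^{-2}$. The term $\ell$ collects the products with one factor $S^{(1)}$ and all other factors $S^{(0)}$. It is linear in the $u_j$ with nonrandom coefficients, so $\langle\ell\rangle_0=0$. Moreover $\ell\prec\Gamma^{\alpha-3/2}$.

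Insert (22) into (11) and split the integral at $E=n$. The integral of $\ell$ over $[0,n]$ has mean zero. On the remaining interval,

$$
\frac1n\int_n^{E_n}(h+\ell)\,dE-\frac{u_n}{n}h(n)\prec\Gamma^{2\alpha-3}+\Gamma^{2\alpha-5/2},
$$

and $u_nh(n)$ also has mean zero. Inadmissible spectra contribute negligibly by the Cauchy–Schwarz inequality, since all terms have polynomially bounded second moments. Thus

$$
\langle\Pi\rangle-\langle\Lambda\rangle=\frac1n\int_0^nh(E)\,dE+O\big(\Gamma^{2\alpha-5/2+C'\epsilon}\big). \tag{23}
$$

The integral is the same for all level ensembles. Subtracting (23) for two ensembles and using (21) proves Proposition 2 whenever $T_W/\Gamma$ is bounded below.

### 4.4. Weak or vanishing wall absorption

We may now assume $T_W\le\Gamma/2$, so that $\sum_c\kappa_c\ge m\ge\Gamma/8$. We first show that the resonances stay a distance of order $\Gamma$ from the real axis. In this subsection $\mathcal G$ and $G$ refer to the true, truncated, admissible spectrum.

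Fix a real $E=O(\Gamma)$. Let $P$ be the set of labels with $|j-E|\le\theta\Gamma$, where $\theta$ is small and depends only on $\kappa_*$. Let $Q$ be its complement, and put $Z_Q=W_Q^TD_QW_Q$. Admissibility gives

$$
\|D_Q\|=O(\Gamma^{-1}),\qquad \|D_Q\|_{\rm HS}=O(\Gamma^{-1/2}),\qquad \mathrm{tr}\,D_Q=O(1).
$$

The last bound uses the cancellation between the two sides of $E$.

Outside an event of probability $O(e^{-c\Gamma})$,

$$
\|D_QW_Q\|\le C\Gamma^{-1/2},\qquad c\Gamma\le W_PW_P^T\le C\Gamma,\qquad \|Z_Q\|\le C . \tag{24}
$$

To see this, we use the Chevet–Gordon inequalities [18]. For a standard Gaussian matrix $\mathcal X$,

$$
\langle\|Y_1\mathcal XY_2\|\rangle\le\|Y_1\|\,\|Y_2\|_{\rm HS}+\|Y_1\|_{\rm HS}\|Y_2\| .
$$

The mean smallest singular value of $W_P$ is at least $\langle|v_j|\rangle-\sqrt{\kappa_*|P|}$. Gaussian concentration then gives the first two claims in (24).

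For the third claim, subtract an independent copy of $Z_Q$ and rotate the two Gaussian matrices by $\pi/4$. By Jensen's inequality, the $L^p$ norm of $\|Z_Q-\kappa\,\mathrm{tr}D_Q\|$ is at most twice that of $\|W_Q^TD_QW_Q'\|$, where $W'$ is an independent copy of $W$. Apply Chevet's inequality and concentration to $W'$, then to $W$. The resulting bound is $O(1)$ for $p=\Gamma$, and Markov's inequality gives the claim.

Put $G_Q=(1+Z_Q)^{-1}$. Block inversion gives

$$
\mathcal G_{PP}^{-1}=D_P^{-1}+W_PG_QW_P^T,\qquad
\mathcal G_{PQ}=-\mathcal G_{PP}W_PG_QW_Q^TD_Q,\qquad
\mathcal G_{QQ}=D_Q-D_QW_QGW_Q^TD_Q .
$$

At real energy, $Z_Q$ and $D_P^{-1}$ are anti-Hermitian. By (24), the Hermitian part of $\mathcal G_{PP}^{-1}$ is therefore at least $c\Gamma$. All three blocks are then $O(1/\Gamma)$ in norm, and (13) gives $\|\Psi(E)\|^2\le C/\Gamma$. The identity

$$
G(z)=G(E)-i\pi(z-E)\,\Psi^T\big[1-i\pi(z-E)\mathcal G(E)\big]^{-1}\Psi
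$$

shows that $G$ is analytic and bounded in a disc about $E$ with radius of order $\Gamma$. A bounded number of such discs covers the energies we need. Thus $G$ is analytic and bounded for $\mathrm{Im}\,z\ge-c_0\Gamma$ in this range, with $c_0>0$ independent of $\epsilon$.

Restrict the average (11) of $\Pi$ to admissible spectra and to this event, and call the result $\Phi(\eta)$. Continue it to complex $\eta$, using $\eta^*$ inside the conjugated factors. For $\mathrm{Re}\,\eta\ge0$, it differs from $\langle\Pi\rangle$ by $O(\Gamma^{-4})$. After decreasing $c_0$ if necessary, both $\Phi$ and $\langle\Lambda\rangle$ are analytic and bounded in the rectangle

$$
-c_0\Gamma\le\mathrm{Re}\,\eta\le\delta\Gamma,\qquad|\mathrm{Im}\,\eta|\le\Gamma .
$$

Let $\Delta(\eta)$ be the difference of $\Phi-\langle\Lambda\rangle$ between the two ensembles. It is $O(1)$ in the rectangle. By (23), it is $O(\Gamma^{2\alpha-5/2+C'\epsilon})$ on the right side, for each fixed $\delta>0$.

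As $\delta\to0$, the harmonic measure of that side, seen from any point of $[0,\delta\Gamma]$, tends to one independently of $\Gamma$. Choose $\delta$ so that it exceeds $1-\epsilon$. The two-constants theorem [19] then gives

$$
\Delta(\eta)=O\big(\Gamma^{(1-\epsilon)(2\alpha-5/2+C'\epsilon)}\big),\qquad 0\le\eta\le\delta\Gamma .
$$

Larger $\eta$ are covered by section 4.3. Since $\epsilon$ is arbitrary, Proposition 2 follows. ∎

## 5. Auto-correlation function

For Poisson levels, $A^{(1)}_{ab}=x_{1a}x_{1b}e^{-\gamma_{11}\tau_1}$. With Gaussian amplitudes, the first term of (6) is

$$
\hat C^{(1)}_{aa,bb}(t)=\frac{(1+2\delta_{ab})\,T_aT_b}{(1+2\sigma_at)(1+2\sigma_bt)}\prod_c(1+2\sigma_ct)^{-1/2}. \tag{25}
$$

This has the form of the RBWA for the POE. The prefactor is the same, but $\sigma_c$ replaces $T_c$ in the decay.

With $\xi=2\gamma_{12}\sqrt{\tau_1\tau_2}$, the next kernel is

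$$
A^{(2)}_{ab}=\gamma_{12}\,e^{-\gamma_{11}\tau_1-\gamma_{22}\tau_2}\Big[\Big(x_{1a}x_{1b}\sqrt{\tfrac{\tau_1}{\tau_2}}+x_{2a}x_{2b}\sqrt{\tfrac{\tau_2}{\tau_1}}\Big)I_1(\xi)-(x_{1a}x_{2b}+x_{2a}x_{1b})\,I_0(\xi)\Big].
$$

Such Bessel kernels are familiar from local times of Markov chains [20].

For the auto correlation all terms are nonnegative, so the partial sums are lower bounds. The rectangular cavity of [3] has $T_a=0.261$, which gives $y\approx0.07$ on the branch $\kappa<1$. Even at perfect coupling, $y=\frac12$.

For general spectra we combine (8) with the GOE result. We take from [2–4] that the present model with GOE levels is described by the VWZ integral. Its known expansion [21] reads, for $a\ne b$ and $\zeta=\Gamma-2\pi i\omega$,

$$
C^{\rm GOE}_{ab,ab}=\frac{T_aT_b}{\zeta}+O(\Gamma^{-2}),\qquad
C^{\rm GOE}_{aa,aa}=\frac{2T_a^2}{\zeta}+O(\Gamma^{-2}),\qquad
C^{\rm GOE}_{aa,bb}=\frac{2\bar S_a\bar S_bT_aT_b}{\zeta^2}+O(\Gamma^{-3}). \tag{26}
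$$

Suppose that $K(t)\to\chi$ as $t\to0$. The inelastic function keeps its GOE form, while the elastic one acquires a second width:

$$
C_{aa,aa}(\omega)=T_a^2\Big[\frac2\zeta+\frac{\chi}{\zeta+\Gamma_{\rm el}}\Big]+o(\Gamma^{-1}). \tag{27}
$$

For fixed $T_a,T_b>0$, the elastic enhancement factor is therefore

$$
F=\frac{\sqrt{C_{aa,aa}(0)\,C_{bb,bb}(0)}}{C_{ab,ab}(0)}=2+\chi\,\frac{\Gamma}{\Gamma+\Gamma_{\rm el}}+o(1). \tag{28}
$$

For many equivalent channels without wall absorption, this tends to $2+\chi/(1+\kappa)$. The weak-coupling value $2+\chi$ [9] is recovered as $\kappa\to0$. At perfect coupling a regular system has $F\to5/2$, whereas the RBWA gives $3$.

## 6. Cross-correlation function

Since $K_{\rm GOE}(t)=2t+O(t^2)$, equations (8) and (26) give, for $a\ne b$,

$$
C_{aa,bb}(\omega)=T_aT_b\Big[\frac{2\bar S_a\bar S_b}{\zeta^2}+\int_0^\infty[K(t)-2t]\,e^{-(\zeta+\Gamma_{\rm el})t}dt\Big]+O\big(\Gamma^{2\alpha-5/2+\epsilon}\big). \tag{29}
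$$

After smoothing over times of order $1/\Gamma$ with a band-limited window, this reads

$$
\hat C_{aa,bb}(t)\simeq T_aT_b\,e^{-\Gamma t}\Big[2\bar S_a\bar S_b\,t+\big(K(t)-2t\big)e^{-\Gamma_{\rm el}t}\Big]. \tag{30}
$$

For the POE, its leading term agrees with the large-$\Gamma$ limit of (25), which was derived independently. Expanding (1) to the same order gives

$$
\hat C^{\rm RBWA}_{aa,bb}(t)\simeq T_aT_b\,e^{-\Gamma t}\Big[K(t)-(T_a+T_b)\,t+\tfrac12t^2\sum_cT_c^2\Big]. \tag{31}
$$

Suppose first that $\Gamma_{\rm el}=o(\Gamma)$ and $\kappa_a=\kappa_b$. Because $\sum_cT_c^2\le4\Gamma_{\rm el}$, equations (30) and (31) agree at leading order. This covers two equal antennas with dominant uniform absorption, and justifies the use of the RBWA in that regime in [3]. For unequal antennas, the bracket in (31) is too large by $(\bar S_a-\bar S_b)^2t$, which is a leading-order error for rigid spectra.

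The situation changes when strong channels carry a finite fraction of the losses. For $\chi>0$,

$$
\frac{C_{aa,bb}(0)}{C^{\rm RBWA}_{aa,bb}(0)}=\frac{\Gamma}{\Gamma+\Gamma_{\rm el}}+o(1).
$$

For such spectra the RBWA is thus asymptotically correct if and only if $\Gamma_{\rm el}/\Gamma\to0$. At perfect coupling without wall absorption it is too large by a factor of two. The extra damping resembles that caused by the spreading width in the crossover from Poisson to Wigner–Dyson statistics [22]. Here the levels are mixed by the coupling to the continuum.

This bears on the question, raised in [3], of how absorption is distributed over channels. For many channels, the inelastic auto correlation decays at the rate $\Gamma$ whether they are weak or strong. The cross correlation of a regular cavity decays at the rate $\Gamma+\Gamma_{\rm el}$. The difference between the two rates measures the strength of channels that are not observed.

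Unlike the GOE variances, these results are not determined by the transmission coefficients. The map $\kappa_c\to1/\kappa_c$ preserves $T_c$ but changes $\Gamma_{\rm el}$. A loss of this symmetry for weak internal chaos was seen numerically, for a related quantity, in [12].

Finally, [3] suggests studying the elastic cross sections

$$
\sigma_{aa}=|1-S_{aa}|^2=(1-\bar S_a)^2-2(1-\bar S_a)\,\mathrm{Re}\,\delta S_{aa}+|\delta S_{aa}|^2 .
$$

By Proposition 2, the third and fourth moments in their covariance agree with those of the GOE within the stated error. The product $\langle|\delta S_{aa}|^2\rangle\langle|\delta S_{bb}|^2\rangle$ differs from its GOE value by $O(\Gamma^{2\alpha-3+\epsilon})$. The covariance of $\sigma_{aa}(E+\omega)$ and $\sigma_{bb}(E)$ therefore exceeds its GOE value by

$$
\frac{\sigma_a\sigma_bT_aT_b}{2}\int_0^\infty[K(t)-K_{\rm GOE}(t)]\,e^{-(\Gamma+\Gamma_{\rm el})t}\cos(2\pi\omega t)\,dt+O\big(\Gamma^{2\alpha-5/2+\epsilon}\big). \tag{32}
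$$

If one of the cross sections is inelastic, it has no term linear in $\delta S$. The dependence on the spectrum then lies within the error.

## 7. Summary and Outlook

We have solved the two-point problem of the POE for any number of channels, any couplings and any uniform absorption. The series converges geometrically, at a rate independent of the number of channels.

For all spectra satisfying (3), we have determined how the level statistics enters at strong absorption. The form factor appears in the elastic amplitudes, damped at the rate $T_W+\sum_c\sigma_c$. This yields the shape of the correlation hole in total and elastic cross sections, the enhancement factor at finite coupling, and the range of validity of the RBWA in this regime.

Proposition 2 is asymptotic in $\Gamma$, and its time-domain form holds after smoothing. It assumes Gaussian amplitudes that are independent of the levels. An exact solution at moderate overlap for general intermediate statistics remains open. The two decay rates could be tested in a regular cavity with many strongly coupled, terminated antennas.
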